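\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defin}{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Kc{\mathcal{K}}
\def\Fc{\mathcal{F}}
\def\a{\alpha}
\def\om{\omega}
\def\l{\lambda}
\def\id{{\rm id}}
\def\vol{{\rm vol}}
\def\Frac{{\rm Frac}\,}

\title{Positive presentations of Borel-stable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that positive presentations by faces of polytopes extend from Schubert varieties to all Borel-stable subvarieties of projective $G$-varieties.
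Sections of adjoint line bundles on such a subvariety are always filtered by dual Demazure modules.
This gives a branching theorem for Demazure modules under restriction to any semisimple subgroup, and a decomposition of the degree of the subvariety into volumes of convex bodies fibered by Schubert faces.
For a product of two Schubert varieties, the structure constants of Schubert calculus appear as multiplicities of these bodies.
\end{abstract}
\maketitle

\section{Introduction}
The convex geometric approach to Schubert calculus replaces Schubert varieties by faces of polytopes \cite{KST,Ki,F}.
The link between the two is the Demazure character formula: the character $\chi_w(\l)$ of the Demazure module $V_w(\l)$ is a sum over the lattice points of certain faces.
Geometric mitosis \cite{Ki} produces such faces.
To compute with them, one has to multiply Schubert varieties, intersect them, and restrict them to subgroups.
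These operations lead to varieties that are stable under a Borel subgroup but are no longer Schubert varieties.
Their characters need not be positive combinations of Demazure characters, even for a product of two Schubert varieties of $SL_3$.
In this paper, we show that the canonical bundle restores positivity for all such varieties.

Let $G$ be a simply connected complex semisimple group, $B\subset G$ a Borel subgroup, $W$ the Weyl group, and $\rho$ the half-sum of positive roots.
A {\em Demazure flag} of a $B$-module is a filtration whose successive quotients are Demazure modules.
The character of a module with a Demazure flag is a sum over the lattice points of a collection of faces, with no signs.

Let $Y$ be a projective $G$-variety, $L$ an ample $G$-linearized line bundle on $Y$, and $X\subset Y$ an irreducible closed $B$-stable subvariety of dimension $n$.
Denote by $\Kc_X$ the direct image of the canonical bundle of a resolution of $X$.
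It is the dualizing sheaf if $X$ has rational singularities.
Our results hold in all Lie types.

\smallskip
\noindent{\bf A} (Corollary \ref{c.adjoint}).
{\em The $B$-module $H^0(X,\Kc_X\otimes L)^*$ has a Demazure flag.}

\smallskip
\noindent{\bf B} (Theorem \ref{t.branch}).
{\em Let $G\to\hat G$ be a homomorphism of semisimple groups with finite kernel that takes $B$ into a Borel subgroup $\hat B$.
Every Demazure module of $\hat B$, restricted to $B$ and twisted by the character $\hat\rho-\rho$, has a Demazure flag.}

\smallskip
\noindent{\bf C} (Theorem \ref{t.blocks}).
{\em After $L$ is replaced by a power, there are convex bodies $\Pi_w$, fibered by the Schubert faces of type $w$, and integers $r_w\ge0$ such that
$$\deg_L X=n!\sum_{w\in W,\ \dim\Pi_w=n}r_w\,\vol(\Pi_w).$$
The same decomposition holds for the Duistermaat--Heckman measure of $X$.}

\smallskip
The bodies and the integers in C are constructed by sweeping $X$ with minimal parabolic subgroups, which is the operation on varieties that mitosis models on faces.
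For a product of two Schubert varieties, every nonzero Schubert structure constant is one of the $r_w$ (Corollary \ref{c.Schubert}).
For the diagonal $G\subset G\times G$, the twist in B is optimal up to a minuscule weight (Theorem \ref{t.sharp}).
We do not obtain a combinatorial rule for the multiplicities.
In type $A$, a counting rule for Schubert structure constants was recently found by Hodges and Yin \cite{HY}.

Demazure flags are dual to the excellent filtrations of Polo \cite{P}.
They are known to exist, in any characteristic, for a Demazure module twisted by a dominant character or restricted to a standard Levi subgroup \cite{P,M,vdK2}.
They need not exist for a tensor product of two Demazure modules \cite{vdK2}.
Related filtrations for group compactifications were constructed in \cite{BP}.
For $G$-stable $X$, statement C has a single term and is due to Okounkov, Alexeev--Brion and Kaveh--Khovanskii \cite{O,AB,KK2}.
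For earlier results on $B$-orbit closures in spherical varieties, see \cite{Br2}.

Our proof combines van der Kallen's cohomological criterion \cite{vdK1,vdK2} with the Kawamata--Viehweg theorem.
The use of the latter for positivity in Schubert calculus goes back to Brion \cite{Br3}, and fractional boundaries on Bott--Samelson varieties were used in \cite{AS}.

Here is the plan of the paper.
Section \ref{s.flags} collects facts on Demazure flags and Bott--Samelson varieties.
Section \ref{s.main} contains the main vanishing argument, in a form that implies both A and B.
Restrictions and tensor products are treated in Section \ref{s.branch}, and convex bodies in Section \ref{s.bodies}.
Section \ref{s.Sp} gives an example for $Sp_4$ and some open questions.

\section{Demazure flags}\label{s.flags}
In this section, we fix notation and state the known results that we need.

\subsection{Demazure modules}
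Let $T\subset B$ be a maximal torus, $U\subset B$ the unipotent radical, $\Lambda$ the weight lattice, $w_0\in W$ the longest element, and $d=\dim G/B$.
Put $\l^*=-w_0\l$.
Let $\C_\mu$ be the one-dimensional $B$-module of weight $\mu$, and $L_\mu=G\times_B\C_{-\mu}$.
Thus $H^0(G/B,L_\l)=V_\l^*$ for dominant $\l$.
For a Schubert variety $X_w=\overline{BwB/B}$ and a dominant weight $\l$, put
$$V_w(\l)=H^0(X_w,L_\l)^*.$$
Let $Q_w(\l)\subset H^0(X_w,L_\l)$ be the submodule of sections that vanish outside the open cell.

\begin{thm}[van der Kallen {\cite{vdK1}, \cite[Section 3.2]{vdK2}}]\label{t.vdK}
A finite-dimensional $B$-module $V$ has a Demazure flag if and only if
$$H^i(B,V^*\otimes Q_y(\nu))=0$$
for all $i>0$, all $y\in W$ and all dominant $\nu$.
In this case, the character of $V$ equals
$$\sum_{w,\l}\dim\bigl(V^*\otimes Q_{ww_0}(\l^*)\bigr)^B\ \chi_w(\l).$$
\end{thm}

No Demazure module is counted twice in the last sum.
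Indeed, $Q_y(\nu)=0$ unless $y$ is the shortest element in its coset modulo the stabilizer of $\nu$.
For such $y$, the space ${\rm Hom}_B(V_w(\l),Q_y(\nu))$ is one-dimensional if $w\l=-y\nu$, and zero otherwise.

Fix a reduced word for every $w\in W$.
By \cite{L}, there is a rational polyhedral cone in $\Lambda_\R\times\R^{\ell(w)}$, whose fibers $P_w(\l)$ over the dominant chamber are polytopes, and a linear map $p$ to $\Lambda_\R$ such that
\begin{equation}\label{e.string}
\chi_w(\l)=\sum_{x\in P_w(\l)\cap\Z^{\ell(w)}}e^{p(\l,x)}.
\end{equation}
The polytope $P_w(\l)$ is a face of a string polytope of $G/B$.
We call it a {\em Schubert face} of type $w$.
It has dimension $\ell(w)$ if $\l$ is strictly dominant.

\subsection{Line bundles}
We write linearized line bundles additively, and omit pull-backs when they are clear.
A $B$-stable divisor carries its natural linearization.
On any $B$-variety, let $[\mu]$ denote the trivial bundle with fiber $\C_{-\mu}$, so that
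$$H^0(X,\Lc+[\mu])^*=H^0(X,\Lc)^*\otimes\C_\mu.$$

If $X$ is a smooth projective $B$-variety, then $G\times_BX$ is smooth and projective.
A $B$-linearized line bundle on $X$ induces a $G$-linearized line bundle on $G\times_BX$, which we denote by the same symbol.
In particular, $[\mu]$ induces the pull-back of $L_\mu$ from the base $G/B$, and $K_X$ induces the relative canonical bundle.
Hence,
\begin{equation}\label{e.K}
K_{G\times_BX}=K_X-[2\rho].
\end{equation}

Let $Z_w\to X_w$ be the Bott--Samelson resolution for the reduced word $w=s_{i_1}\cdots s_{i_\ell}$.
The complement of the open cell in $Z_w$ is a divisor $\partial=\partial_1+\ldots+\partial_\ell$ with simple normal crossings.
Since $X_w$ is normal, we have
$$H^0(Z_w,L_\l)=V_w(\l)^*,\qquad H^0(Z_w,L_\l-\partial)=Q_w(\l).$$
Consider the positive roots $\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\a_{i_j}$.

\begin{lemma}\label{l.BS}
For any weight $\eta$, the following identities of $B$-linearized line bundles hold on $Z_w$:
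$$K_{Z_w}=-\partial-L_\rho+[\rho],\qquad
\sum_{j=1}^\ell\langle\eta,\gamma_j^\vee\rangle\partial_j=[\eta]-L_{w^{-1}\eta}.$$
\end{lemma}
\begin{proof}
Without linearizations, these are the standard formulas for the canonical bundle \cite[Proposition 2.2.2]{BK} and for the divisor of an extremal weight section \cite[Section 4]{D}.
Two linearizations of a line bundle differ by a character, so it is enough to compare the $T$-weights at the point $wB$ of the open cell.
At this point $\partial_j$, $[\mu]$, $L_\mu$ and $K_{Z_w}$ have weights $0$, $-\mu$, $-w\mu$ and $-\sum\gamma_j=w\rho-\rho$, respectively.
\end{proof}

We use the Kawamata--Viehweg theorem in the following form \cite[Theorem 9.1.18]{La}.
Call a $\Q$-divisor a {\em fractional boundary} if its coefficients lie in $[0,1)$ and its support has simple normal crossings.
Let $\Mc$ be a line bundle on a smooth projective variety $Z$.
If $\Mc-K_Z$ is numerically equivalent to the sum of a fractional boundary and a nef and big $\Q$-divisor, then $H^i(Z,\Mc)=0$ for all $i>0$.

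\section{Adjoint bundles and Demazure flags}\label{s.main}
In this section, we give a sufficient condition for a space of sections to be dual to a module with a Demazure flag.
All varieties are irreducible.

\begin{defin}
A $B$-linearized $\Q$-line bundle on a smooth projective $B$-variety $X$ is {\em positive} if the induced bundle on $G\times_BX$ is nef and big.
\end{defin}

\begin{lemma}\label{l.positive}
Let $f:X\to Y$ be a $B$-equivariant morphism to a projective $G$-variety.
Let $L$ be a nef $G$-linearized $\Q$-line bundle on $Y$ such that $f^*L$ is big, and $\theta$ a strictly dominant rational weight.
Then $f^*L+[\theta]$ is positive.
\end{lemma}
\begin{proof}
The bundle induced by $f^*L$ is the pull-back of $L$ under the map $[g,x]\mapsto gf(x)$.
So both summands are nef on $G\times_BX$.
If $n=\dim X$, the top self-intersection of their sum is at least the mixed term
$$[\theta]^d\cdot(f^*L)^n=(L_\theta^d\cdot G/B)\,((f^*L)^n\cdot X)>0.$$
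\end{proof}

\begin{thm}\label{t.main}
Let $X$ be a smooth projective $B$-variety, and $\Lc$ a $B$-linearized line bundle on $X$.
Suppose that there is a $B$-stable fractional boundary $\Gamma$ such that
$$A:=\Lc-K_X-\Gamma+[\rho]$$
is positive.
Then $H^0(X,\Lc)^*$ has a Demazure flag.
\end{thm}
\begin{proof}
We check the criterion of Theorem \ref{t.vdK}.
Fix $y\in W$ and a dominant weight $\nu$.
Put
$$Z=G\times_B(X\times Z_y),\qquad \Mc=\Lc+L_\nu-\partial,$$
where $\Lc$ comes from $X$, and $L_\nu$, $\partial$ come from $Z_y$.
By (\ref{e.K}) and Lemma \ref{l.BS},
$$K_Z=K_X-\partial-L_\rho-[\rho].$$
Hence,
$$\Mc-K_Z=\Gamma+(A+L_{\nu+\rho}).$$

The divisor induced by $\Gamma$ is a fractional boundary on $Z$.
The bundle $A$ is nef by assumption.
The bundle $L_{\nu+\rho}$ is nef because it is pulled back from $G/B$ under the map $[g,x,z]\mapsto gz$.
Consider the fibration $Z\to G\times_BX$ with fiber $Z_y$.
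The bundle $A$ is big on its base, and $L_{\nu+\rho}$ is big on its fibers.
Therefore,
$$A^{d+\dim X}\cdot L_{\nu+\rho}^{\ell(y)}>0,$$
so $A+L_{\nu+\rho}$ is nef and big.
The Kawamata--Viehweg theorem gives $H^i(Z,\Mc)=0$ for $i>0$.

Now consider the projection $q:Z\to G/B$.
A nef and big class restricts to a nef and big class on a general fiber, and $G$ permutes the fibers of $q$ transitively.
So the same theorem gives $H^i(X\times Z_y,\Mc)=0$ for $i>0$.
It follows that $R^iq_*\Mc=0$ for $i>0$, and that $q_*\Mc$ is the homogeneous vector bundle with fiber
$$N=H^0(X,\Lc)\otimes Q_y(\nu).$$
Since taking $G$-invariants is exact, for $i>0$ we get
$$H^i(B,N)=H^i(G/B,q_*\Mc)^G=H^i(Z,\Mc)^G=0.$$
\end{proof}

\begin{cor}\label{c.adjoint}
Let $X$ be a closed $B$-stable subvariety of a projective $G$-variety $Y$.
Let $L$ be a nef $G$-linearized line bundle on $Y$ that is big on $X$.
Then $H^0(X,\Kc_X\otimes L)^*$ has a Demazure flag.
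\end{cor}
\begin{proof}
Choose a $B$-equivariant projective resolution $X'\to X$.
Then $H^0(X,\Kc_X\otimes L)=H^0(X',K_{X'}+L)$.
The bundle $L+[\rho]$ is positive on $X'$ by Lemma \ref{l.positive}, so Theorem \ref{t.main} applies with $\Gamma=0$.
\end{proof}

\begin{example}
Let $E$ be any $B$-submodule of a finite-dimensional $G$-module, for instance, an ideal in the Lie algebra of $B$.
Taking $X=\P(E)$ we see that $\det E\otimes S^jE$ has a Demazure flag for every $j\ge0$.
\end{example}

\section{Restrictions and tensor products}\label{s.branch}
We now apply Theorem \ref{t.main} to Schubert varieties of a larger group.
In this case a fractional boundary absorbs the canonical bundle up to a character, which does not depend on the Schubert variety.

\subsection{Restriction to a subgroup}
Let $\hat G$ be a simply connected semisimple group, and $\iota:G\to\hat G$ a homomorphism with finite kernel.
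Objects attached to $\hat G$ are marked with a hat.
We assume that $\iota(T)\subset\hat T$ and $\iota(B)\subset\hat B$.
Then $G/B$ embeds into $\hat G/\hat B$, so $\iota^*$ takes strictly dominant weights to strictly dominant weights.
A rational weight $\eta$ of $\hat G$ is called {\em small} if $0<\langle\eta,\gamma^\vee\rangle<1$ for all positive roots $\gamma$ of $\hat G$.

\begin{thm}\label{t.branch}
Let $\tau\in\Lambda$.
Suppose that
$$\theta:=\tau+\rho-\iota^*\hat\rho+\iota^*\eta$$
is strictly dominant for some small $\eta$.
Then the $B$-module $\hat V_w(\l)\otimes\C_\tau$ has a Demazure flag for every $w\in\hat W$ and every dominant weight $\l$ of $\hat G$.
In particular, this holds for $\tau=\iota^*\hat\rho-\rho$.
\end{thm}
\begin{proof}
Take $X=\hat Z_w$ and $\Lc=\hat L_\l+[\tau]$, and put
$$\Gamma=\sum_j\bigl(1-\langle\eta,\gamma_j^\vee\rangle\bigr)\partial_j.$$
This is a fractional boundary since $\eta$ is small.
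By Lemma \ref{l.BS} for $\hat G$,
$$\Lc-K_X-\Gamma+[\rho]
=\hat L_{\l+\hat\rho}+(\partial-\Gamma)+[\tau+\rho-\iota^*\hat\rho]
=\hat L_{\l+\hat\rho-w^{-1}\eta}+[\theta].$$
We have $|\langle w^{-1}\eta,\gamma^\vee\rangle|<1$ for every root $\gamma$, so $\l+\hat\rho-w^{-1}\eta$ is strictly dominant.
The right hand side is then positive by Lemma \ref{l.positive} with $Y=\hat G/\hat B$, and Theorem \ref{t.main} applies.
For $\tau=\iota^*\hat\rho-\rho$, any small $\eta$ will do.
\end{proof}

\begin{remark}
If $G=\hat G$, or if $G$ is the derived group of a standard Levi subgroup, then $\iota^*\hat\rho=\rho$.
So every dominant $\tau$ is allowed, and we recover in characteristic zero the results of \cite{P,M,vdK2} mentioned in the introduction.
\end{remark}

\subsection{Tensor products}
Consider the diagonal embedding of $G$ into $\hat G=G^m$.

\begin{cor}\label{c.tensor}
Let $\om$ be a dominant weight such that $\langle\om,\beta^\vee\rangle<m$ for all positive roots $\beta$.
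Then the tensor product of any $m$ Demazure modules, twisted by $(m-1)\rho-\om$, has a Demazure flag.
\end{cor}
\begin{proof}
Let $\eta$ be equal to $\om/m+\varepsilon\rho$ on each factor of $G^m$.
If $\varepsilon>0$ is rational and close to zero, then $\eta$ is small, and $\theta=m\varepsilon\rho$.
\end{proof}

For two factors the bound on $\om$ cannot be improved, even on the level of characters.

\begin{thm}\label{t.sharp}
Let $\om$ be a dominant weight.
The following conditions are equivalent.

(1) All modules $V_u(\l)\otimes V_v(\mu)\otimes\C_{\rho-\om}$ have Demazure flags.

(2) All products $e^{\rho-\om}\chi_u(\l)\chi_v(\mu)$ are sums of Demazure characters.

(3) $\langle\om,\beta^\vee\rangle\le1$ for all positive roots $\beta$.

\noindent For simple $G$, the last condition says that $\om$ is zero or minuscule.
\end{thm}
\begin{proof}
By Corollary \ref{c.tensor}, (3) implies (1), which clearly implies (2).
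Assume (2), and define a linear function $\epsilon$ on $\Z[\Lambda]$ by
$$\epsilon(e^\nu)=\chi(G/B,L_{\nu-\rho})=\prod_{\a>0}\frac{\langle\nu,\a^\vee\rangle}{\langle\rho,\a^\vee\rangle}.$$
This function vanishes on every character that is invariant under a reflection, hence on $\chi_w(\l)$ for $w\ne\id$.
It is nonnegative on $\chi_\id(\l)=e^\l$.
So $\epsilon$ is nonnegative on sums of Demazure characters.

Fix a positive root $\beta$ and a reduced word $w_0=s_{i_1}\cdots s_{i_d}$.
Then $\beta=s_{i_d}\cdots s_{i_{j+1}}\a_{i_j}$ for some $j$.
For $x=s_{i_{j+1}}\cdots s_{i_d}$ we have $\ell(xs_\beta)=\ell(x)+1$.
Define $u$ and $v$ by $u^{-1}=xs_\beta$ and $v^{-1}=w_0x$, and consider the map
$$\pi:Z=G\times_B(X_u\times X_v)\to G/B\times G/B,\qquad[g,a,b]\mapsto(ga,gb).$$
Ample line bundles on Schubert varieties have no higher cohomology.
Hence, for $k\ge1$,
$$\epsilon\bigl(e^{\rho-\om}\chi_u(k\rho)\chi_v(k\rho)\bigr)
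=\chi\bigl(Z,\pi^*(L_{k\rho}\boxtimes L_{k\rho})-[\om]\bigr).$$

Over the open $G$-orbit, $\pi$ is a homogeneous fibration.
Its fiber over $(B,w_0B)$ projects isomorphically onto $X_{u^{-1}}\cap w_0X_{v^{-1}}$.
This is the $T$-stable curve $C\simeq\P^1$ that joins $xB$ and $xs_\beta B$, and $L_\om$ has degree $\langle\om,\beta^\vee\rangle$ on it.
So the alternating sum of the ranks of the sheaves $R^i\pi_*(-[\om])$ equals $1-\langle\om,\beta^\vee\rangle$.
As $\dim V_{k\rho}=(k+1)^d$, the Euler characteristic above equals
$$\bigl(1-\langle\om,\beta^\vee\rangle\bigr)k^{2d}+O(k^{2d-1}).$$
It is nonnegative for all $k$, and (3) follows.
\end{proof}

\section{Convex bodies for Borel actions}\label{s.bodies}
In this section, we translate Corollary \ref{c.adjoint} into convex geometry.
Let $Y$ be a projective $G$-variety with an ample $G$-linearized line bundle $L$, and $X\subset Y$ a closed $B$-stable subvariety of dimension $n$.
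The {\em Duistermaat--Heckman measure} of $X$ is
$${\rm DH}(X,L)=\lim_{k\to\infty}k^{-n}\sum_\mu\delta_{\mu/k},$$
where $\mu$ runs over the weights of $H^0(X,L^k)^*$ with multiplicities.
Its total mass is $\deg_LX/n!$.

We repeatedly use the following observation.
Let $A$ be a multigraded domain, and $M$ a finitely generated torsion free graded $A$-module of rank $r$.
Then $M$ contains a direct sum of $r$ shifted copies of $A$.
Multiplication by a suitable homogeneous element of $A$ embeds $M$ into this sum.
So the leading asymptotics of the graded dimensions of $M$ is $r$ times that of $A$.
For instance, ${\rm DH}(X,L)$ does not change if $L^k$ is replaced by $\Kc_X\otimes L^k$ in its definition.

\subsection{Blocks}
Choose an equivariant resolution $X'\to X$.
For $w\in W$, put $y=ww_0$ and consider the map
$$\pi_w:G\times_B(X'\times Z_y)\to Y\times G/B,\qquad[g,x,z]\mapsto(gx,gz).$$
Let $Y_w$ be its image, and $\Fc_w=\pi_{w*}(K_{X'}-\partial)$.
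This sheaf is torsion free on $Y_w$ (possibly zero).
For $k\ge0$ and dominant $\l$, put
$$A_w(k,\l)=H^0(Y_w,L^k\boxtimes L_{\l^*})^G,\qquad
M_w(k,\l)=H^0\bigl(Y_w,\Fc_w\otimes(L^k\boxtimes L_{\l^*})\bigr)^G.$$
The line bundles involved are semiample and $G$ is reductive.
Hence, $A_w=\bigoplus A_w(k,\l)$ is a finitely generated domain, and $M_w=\bigoplus M_w(k,\l)$ is a finitely generated torsion free $A_w$-module.

The algebra $A_w$ has a more direct description.
The fiber of $Y_w$ over the base point of $G/B$ is
$$F_w=\overline{By^{-1}B}\cdot X\subset Y.$$
It is obtained from $X$ by successive sweeps with minimal parabolic subgroups.
We have $Y_w=G\times_BF_w$, so $A_w(k,\l)$ is the space of $B$-eigenvectors of weight $\l^*$ in $H^0(F_w,L^k)$.
In particular, the part of $A_w$ with $k=0$ is $\C$.
We replace $L$ by a power so that every $A_w\ne\C$ has a nonzero element with $k=1$.

Let $A_w\ne\C$.
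As in \cite{KK1,KK2}, a valuation with one-dimensional leaves gives a semigroup $S_w\subset\Z_{\ge0}\times\Lambda\times\Z^s$ that has exactly $\dim A_w(k,\l)$ points over each $(k,\l)$.
Its Newton--Okounkov body $\Delta_w\subset\Lambda_\R\times\R^s$ has dimension $\dim A_w-1$.
It projects onto a rational polytope in the dominant chamber.
If $A_w=\C$, put $\Delta_w=\varnothing$.

\begin{defin}
The {\em block} of type $w$ is the convex body
$$\Pi_w=\{(\l,a,x)\ |\ (\l,a)\in\Delta_w,\ x\in P_w(\l)\}.$$
Its {\em multiplicity} $r_w$ is the rank of $\widetilde M_w$ over $\widetilde A_w$, where
$$\widetilde A_w=\bigoplus_{k,\l}A_w(k,\l)\otimes H^0(X_w,L_\l),\qquad
\widetilde M_w=\bigoplus_{k,\l}M_w(k,\l)\otimes H^0(X_w,L_\l).$$
\end{defin}

These two sums are the invariants of a torus in the tensor products of $A_w$ and $M_w$ with the finitely generated domain $\bigoplus_\l H^0(X_w,L_\l)$.
So $\widetilde A_w$ is a domain, and $\widetilde M_w$ is finitely generated and torsion free over it.
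The block $\Pi_w$ is the Newton--Okounkov body of the semigroup
$$\widetilde S_w=\{(k,\l,a,x)\ |\ (k,\l,a)\in S_w,\ x\in P_w(\l)\cap\Z^{\ell(w)}\}.$$
We normalize the volume on $\Pi_w$ by the part with $k=0$ of the lattice generated by $\widetilde S_w$.
The map $p$ from (\ref{e.string}) projects $\Pi_w$ to $\Lambda_\R$.

\begin{thm}\label{t.blocks}
If $\dim\Pi_w>n$, then $r_w=0$.
Moreover,
$${\rm DH}(X,L)=\sum_{\dim\Pi_w=n}r_w\ p_*\bigl(\vol|_{\Pi_w}\bigr),\qquad
\deg_LX=n!\sum_{\dim\Pi_w=n}r_w\,\vol(\Pi_w).$$
\end{thm}
\begin{proof}
By the projection formula,
$$M_w(k,\l)=\bigl(H^0(X,\Kc_X\otimes L^k)\otimes Q_{ww_0}(\l^*)\bigr)^B.$$
Hence, Corollary \ref{c.adjoint} and Theorem \ref{t.vdK} give for $k\ge1$ an isomorphism of $T$-modules
\begin{equation}\label{e.sum}
H^0(X,\Kc_X\otimes L^k)\simeq\bigoplus_{w\in W}\widetilde M_w(k).
\end{equation}
Here $\widetilde M_w(k)$ is the part of degree $k$, and $T$ acts through the factors $H^0(X_w,L_\l)$.

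If $A_w=\C$, then $\widetilde M_w(k)=0$ for large $k$.
Otherwise put $e=\dim\Pi_w$.
By (\ref{e.string}), the weights of $\widetilde A_w(k)^*$ are the images under $p$ of the points of $\widetilde S_w$ of level $k$.
Divide these points by $k$ and give each of them mass $k^{-e}$.
By \cite[Section 1]{KK1}, the resulting measures converge to $\vol|_{\Pi_w}$.
By the observation on ranks, the measures formed in the same way from the weights of $\widetilde M_w(k)^*$ converge to $r_w\,p_*(\vol|_{\Pi_w})$.

The left hand side of (\ref{e.sum}) has dimension $O(k^n)$, so $r_w=0$ whenever $e>n$.
The summands with $e<n$ do not contribute to the limit.
This proves the first identity, and the second one foll by comparing total masses.
\end{proof}

\begin{example}
Let $G=SL_2$, $X=\P^1\times\{B\}\subset\P^1\times\P^1$, and let $L$ have bidegree $(a,b)$.
The measure ${\rm DH}(X,L)$ is uniform on $[b-a,a+b]$.
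For $w=\id$ we have $F_w=\P^1\times\P^1$, and the block is the Clebsch--Gordan segment $[\,|a-b|,a+b]$.
If $a>b$, there is a second one-dimensional block.
For $w=w_0$ the body $\Delta_w$ is the point $a-b$, and $\Pi_w$ projects onto $[b-a,a-b]$.
\end{example}

\begin{cor}
If $Y$ is spherical, then every nonempty $\Delta_w$ is a rational polytope in the dominant chamber, and all blocks are rational polytopes.
\end{cor}
\begin{proof}
The group $B$ has finitely many orbits in $Y$, hence a dense orbit in $F_w$.
So $\dim A_w(k,\l)\le1$, and we can take $s=0$.
\end{proof}

This extends the degree formula of Brion and Kazarnovskii \cite{Br1} from spherical varieties to all their $B$-orbit closures.

\subsection{Multiplicities and Schubert calculus}
Call the block $\Pi_w$ {\em regular} if $A_w(k,\l)\ne0$ for some strictly dominant $\l$.
Multiplicities of regular blocks are degrees of maps.

\begin{prop}\label{p.degree}
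Let $\Pi_w$ be regular, and let $f$ be the dimension of a general fiber of $\pi_w$ over $Y_w$.
Then $\dim\Pi_w=n-f$.
If $f=0$, then $r_w$ is the degree of $\pi_w$ over $Y_w$.
\end{prop}
\begin{proof}
Fix a nonzero $a\in A_w(k,\l)$ with $\l$ strictly dominant.
We first show that $U$ acts freely on the set $\{a\ne0\}\subset F_w$.
The bundle $L^k\boxtimes L_{\l^*}$ is ample on $Y\times G/B$.
So, after replacing $a$ by a power, we may assume that it extends to a $G$-invariant section on $Y\times G/B$.
Equivalently, $a$ is the restriction of a highest weight vector of a submodule $V_\l^*\subset H^0(Y,L^k)$.
Evaluation at a point $x$ with $a(x)\ne0$ gives a vector $v\in V_\l$ whose lowest weight component $v_0$ is nonzero.
The stabilizer $U_x$ fixes $v$.
If $\xi\ne0$ lay in the Lie algebra of $U_x$, then the component of $\xi$ of the smallest height would kill $v_0$.
This is impossible since $\l$ is strictly dominant.
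Hence, $U_x$ is trivial.

Put $R=\bigoplus_kH^0(F_w,L^k)$ and $N=\bigoplus_kH^0(F_w,\Fc_w|_{F_w}\otimes L^k)$.
Then $A_w$ and $M_w$ are the parts of $R^U$ and $N^U$ of dominant weight.
Multiplication by a high power of $a$ takes any element of $R^U$ or $N^U$ into these parts.
Furthermore, the ideal of denominators of a $U$-invariant rational section is $U$-stable, so it contains a nonzero $U$-invariant.
Therefore,
$$\Frac A_w=(\Frac R)^U,\qquad M_w\otimes_{A_w}\Frac A_w=(N\otimes_R\Frac R)^U.$$
By Rosenlicht's cross-section theorem, a dense open subset of ${\rm Spec}\,R$ is equivariantly isomorphic to a product $U\times S$.
It follows that $\dim A_w=\dim F_w+1-d$, and that the rank of $M_w$ over $A_w$ equals the rank $r$ of $\Fc_w$.

Since $\dim F_w=n+d-\ell(w)-f$, we get $\dim\Delta_w=n-\ell(w)-f$.
A general point of $\Delta_w$ lies over a strictly dominant weight, so $\dim\Pi_w=n-f$.

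Finally, $\dim V_w(\l)$ is a polynomial in $\l$ of degree $\ell(w)$.
Shifting $\l$ by a fixed weight changes it by terms of lower degree.
Comparing $M_w$ with $r$ shifted copies of $A_w$ we obtain
$$\dim\widetilde M_w(k)=r\dim\widetilde A_w(k)+o(k^{n-f}).$$
Hence, $r_w=r$.
If $f=0$, this is the degree of $\pi_w$, because $\Fc_w$ is the direct image of a line bundle.
\end{proof}

\begin{cor}\label{c.Schubert}
Let $X=X_u\times X_v\subset G/B\times G/B$ and $L=L_\l\boxtimes L_\mu$, where $\l$ and $\mu$ are strictly dominant.
Write
$$[X_{u^{-1}}]\cdot[X_{v^{-1}}]=\sum_{\ell(w)=\ell(u)+\ell(v)-d}c_w\,[X_{w^{-1}}]$$
in $H^*(G/B,\Z)$.
For $w$ in this sum, $\Pi_w$ is a regular block of dimension $n$ if and only if $c_w>0$.
In this case $r_w=c_w$, and $\dim A_w(k,\nu)$ is the multiplicity of $V_\nu$ in $V_{k\l}\otimes V_{k\mu}$.
\end{cor}
\begin{proof}
Both the source of $\pi_w$ and $(G/B)^3$ have dimension $3d$.
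By Kleiman's theorem, the fiber over a general point $(g_1B,g_2B,g_3B)$ is identified with
$$g_1X_{u^{-1}}\cap g_2X_{v^{-1}}\cap g_3X_{w_0w^{-1}},$$
and consists of $c_w$ points.
If $c_w=0$, then $\pi_w$ is not dominant, so $f>0$.
If $c_w>0$, then $f=0$ and $F_w=G/B\times G/B$.
This gives the description of $A_w$, and the block is regular since $A_w(1,\l+\mu)\ne0$.
It remains to apply Proposition \ref{p.degree}.
\end{proof}

Thus, for $c_w>0$ the block $\Pi_w$ does not depend on $u$ and $v$.
Tensor product multiplicities count lattice points in the polytopes of Berenstein and Zelevinsky \cite{BZ}.
So the contribution of $\Pi_w$ to Theorem \ref{t.blocks} is that of an explicit polytope: the family of their polytopes over all $\nu$, fibered by the faces $P_w(\nu)$.
The structure constant $c_w$ is the multiplicity of this polytope in the decomposition of the measure of $P_u(\l)\times P_v(\mu)$.

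\section{$Sp_4$ example and open questions}\label{s.Sp}
We illustrate Theorem \ref{t.branch} for the group considered in \cite[Section 4]{Ki}, and list some problems.

\subsection{Restriction from $SL_4$ to $Sp_4$}
Embed the maximal torus of $Sp_4$ into that of $SL_4$ by $x_3=x_2^{-1}$ and $x_4=x_1^{-1}$.
Let $\a_1$ be the short simple root.
Then $e^{\om_1}=x_1$, $e^{\om_2}=x_1x_2$, and $\iota^*\hat\rho-\rho=\om_1$.

The Demazure module of $SL_4$ for $w=s_3s_2$ and the weight $(2,2,1,0)$ has character
$$x_1^2x_2^2(x_3+x_4)+x_1^2x_2(x_3^2+x_3x_4+x_4^2).$$
Its restriction to $Sp_4$ is
$$x_1^2x_2+x_1x_2^2+x_1^2x_2^{-1}+x_1+x_2
=\chi_{s_1}(\rho)+\chi_{s_2}(\rho)-\chi_\id(\rho)+\chi_{s_1}(\om_1).$$
Distinct Demazure characters are linearly independent, so the restriction has no Demazure flag.
After the twist by $\om_1$ prescribed by Theorem \ref{t.branch}, the character becomes
$$\chi_{s_2}(2\om_1+\om_2)+\chi_\id(2\om_2)+\chi_\id(2\om_1)+\chi_\id(\om_2).$$
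It is presented by one edge and three vertices of symplectic polytopes.

\subsection{Open questions}
The main remaining problem is to make (\ref{e.sum}) combinatorial.
For $X=X_u\times X_v$, one would like a piecewise linear map that cuts $P_u(\l)\times P_v(\mu)$ into blocks.
By Corollary \ref{c.Schubert}, counting the preimages of a general point of a block would give a Littlewood--Richardson rule for every $G/B$.

The proof of Theorem \ref{t.sharp} shows that a twist $\tau$ that works for all products of two Demazure modules satisfies $\langle\tau-\rho,\beta^\vee\rangle\ge-1$ for every positive root $\beta$.
We have proved the converse when $\rho-\tau$ is dominant.
Does it hold in general?

Theorem \ref{t.vdK} is valid in any characteristic, but our vanishing argument is not.
It would be interesting to know for which primes Theorem \ref{t.branch} remains true.

\end{document}
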